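\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\covol}{\operatorname{covol}}

\title[The covering radius of Hecke points]{On the covering radius of Hecke points and application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Hecke points of index $D=p^l$ attached to any point of $\SL_n(\R)/\SO_n(\R)$, $n\ge3$, are $O(D^{-1/(n+4)})$-dense in compact sets. Those attached to the standard lattice leave holes of radius $\gg D^{-1/n}$. As an application, the Diophantine exponent of $\SL_n(\Z[1/p])$ on this space, which equals $1$ almost everywhere, is $2+O(1/n)$ in the worst case. For the standard base point it exceeds $1$ on a set of Hausdorff codimension at most $n$.
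\end{abstract}

\maketitle

\section{Introduction}

Sarnak's density hypothesis can stand in for the Generalized Ramanujan Conjecture (GRC) in problems that allow an exceptional set. A basic example is the question of how quickly the sublattices of a given lattice fill out the space of all shapes. Ghosh, Gorodnik and Nevo \cite{GGN13,GGN18} related this to the automorphic spectrum and expected the volume bound to be attained generically. Jana and Kamber \cite{JK} proved this for $n=2,3$ and reduced the general case to a density estimate, which was then established by Assing and Jana \cite{AJ}.

These theorems concern almost every pair of lattices. For \emph{every} pair, the general tool is the spectral gap of Hecke operators, as in the work of Clozel, Oh and Ullmo \cite{COU}. In large rank this gives very little, and the GRC would not help, since the gap is already saturated by degenerate Eisenstein series.

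In this paper we treat every pair. We determine the covering exponent up to a factor $1+4/n$, and we find that the volume bound fails in the worst case for each $n\ge3$.

\subsection{The main result}

Let $n\ge3$. We identify $\calH:=\SL_n(\R)/\SO_n(\R)$ with the set of positive definite symmetric matrices of determinant one. Its dimension is $d:=\frac12(n+2)(n-1)$. The Hecke points of index $D$ attached to $x_0\in\calH$ form the set
\[
T_D(x_0):=\{D^{-2/n}\gamma x_0\gamma^{\top}\colon \gamma\in \mathrm{M}_n(\Z),\ \det\gamma=D\}.
\]
These are the rescaled Gram matrices of the sublattices of index $D$ in the lattice with Gram matrix $x_0$. We put
\[
\rho_D(x,x_0):=\dist(x,T_D(x_0)).
\]

\begin{theorem}\label{th:cover}
Fix $n\ge3$, a prime $p$ and a compact neighbourhood $\Omega\subset\calH$ of the identity $\I$. For all sufficiently large powers $D$ of $p$ we have
\[
D^{-\frac1n}\ll\max_{x,x_0\in\Omega}\rho_D(x,x_0)\ll D^{-\frac1{n+4}}.
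\]
The lower bound already holds with $x_0=\I$.
\end{theorem}

For comparison, the normalized Hecke operator has norm $D^{-1/2+o(1)}$ on functions of mean zero. Testing it against two small balls bounds the covering radius by $D^{-1/(2d)+o(1)}$. Theorem~\ref{th:cover} thus replaces an exponent of size $1/n^2$ by one of size $1/n$, with the correct leading constant.

\subsection{Application}

The \emph{denominator} of $\gamma\in\SL_n(\Z[1/p])$ is the least $p^k$ for which $p^k\gamma$ is integral. Following \cite{JK,AJ}, let $\kappa(x,x_0)$ be the infimum of all $\zeta>0$ with the following property: for every sufficiently small $\varepsilon>0$, some $\gamma\in\SL_n(\Z[1/p])$ of denominator at most $\varepsilon^{-\frac{n+2}{2n}\zeta}$ satisfies $\dist(x,\gamma x_0\gamma^\top)\le\varepsilon$. The results quoted above say that $\kappa(x,x_0)=1$ for almost every pair.

\begin{theorem}\label{th:exponent}
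Let $n\ge3$ and let $p$ be a prime.
\begin{enumerate}
\item For every $x,x_0\in\calH$ we have $\kappa(x,x_0)\le2+\frac4{n+2}$.
\item For all $x$ in a dense $G_\delta$ subset of $\calH$ we have $\kappa(x,\I)\ge2-\frac4{n+2}$.
\item If $1\le\zeta<2-\frac4{n+2}$, then
\[
\dim_{\mathrm H}\{x\in\calH\colon\kappa(x,\I)\ge\zeta\}\ge\tfrac12(n+1)\bigl(2n-(n+2)\zeta\bigr).
\]
\end{enumerate}
\end{theorem}

Letting $\zeta$ decrease to $1$, we see that the set of $x$ with $\kappa(x,\I)>1$ has dimension at least $d-n$.

\begin{remark}
We make no progress on the GRC itself. Moreover, for fixed $n$ our two bounds do not meet, so the exact worst-case exponent is left open.
\end{remark}

The closest earlier work known to us is that of Kamber and Varj\'u \cite{KV}. They show that the exponent for lifting every element of $\SL_n(\Z/q\Z)$ to $\SL_n(\Z)$ is $2$, whereas the generic exponent is $1+1/n$. Large holes near rational points are also familiar for integral points on quadrics; see Sarnak \cite{Sarnak} and Sardari \cite{Sardari}. Our lower bound carries that idea over to the symmetric determinant.

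\subsection{Set-up of the proof}

Write $N=D^{1/n}$, and let $L$ and $L_0$ be the lattices with Gram matrices $x$ and $x_0$. We need a homomorphism $L\to L_0$ of index $D$ that is close to $N$ times an isometry. The isometry is at our disposal, so we may take the homomorphism to be triangular with respect to any two bases.

The entries above the diagonal do not affect the index and can be chosen by rounding, as in Babai's nearest plane algorithm \cite{Babai}. The diagonal is the difficulty. Its entries must be powers of $p$, and they must also be close to prescribed real numbers.

\subsection{Our method}

We move the prescribed real numbers by changing the bases. If the span of the first $j$ basis vectors is allowed to have covolume about $V$, then this covolume can be adjusted with relative error $1/V$. On the other hand, rapid growth of the covolumes spoils the rounding.

We therefore let the covolumes in $L_0$ grow slowly along the first half of the basis, and adjust them along the second half. Doing the same in the dual of $L$, which reverses the order, provides the adjustments for the first half. The total loss at precision $\varepsilon$ is about $\varepsilon^{-4/n}$. The construction is explicit and uses no automorphic forms.

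\subsection{Spectral heuristics}

This paragraph is not used in the proofs. A fixed ball contains about $D^{n-1}$ Hecke points, so a ball of radius $\varepsilon$ should contain about $D^{n-1}\varepsilon^d$. This gives the generic scale $D^{-2/(n+2)}$. If the whole non-constant spectrum were tempered, the error in the count would be at most about $D^{(n-1)/2}$, and the covering radius at most about $D^{-1/(n+2)}$. This last scale lies between the two bounds of Theorem~\ref{th:cover}. We expect the lower bound $D^{-1/n}$ to give the true exponent.

\section{Notation and Preliminaries}

Implied constants may depend on $n$, $p$ and $\Omega$.

\subsection{The symmetric space}

For $y,z\in\calH$ let $e^{t_1},\dots,e^{t_n}$ be the eigenvalues of $z^{-1}y$. We use the invariant Riemannian distance $\dist(y,z)=(\sum_it_i^2)^{1/2}$ and write $B(z,r)$ for open balls. Put
\[
F_z(y):=\tr(z^{-1}y)-n=\sum_{i=1}^n(e^{t_i}-1-t_i),
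\]
where we used $\sum_it_i=0$. Since $t^2/3\le e^t-1-t\le t^2$ for $|t|\le1$, we have
\begin{equation}\label{eq:convex}
\tfrac13\dist(y,z)^2\le F_z(y)\le\dist(y,z)^2\qquad\text{if }\dist(y,z)\le1.
\end{equation}

\subsection{Lattices and bases}

For $x\in\calH$ let $L_x$ be the lattice of row vectors $\Z^n$ with $|v|^2=vxv^\top$. It has covolume one, and its dual is isometric to $L_{x^{-1}}$. The eigenvalues of $x^{-1}\gamma x_0\gamma^\top$ are the squares of the singular values of the map $L_x\otimes\R\to L_{x_0}\otimes\R$, $v\mapsto v\gamma$.

Let $b_1,\dots,b_n$ be a basis of a lattice $L$ of covolume one. Its \emph{heights} and \emph{partial covolumes} are
\[
h_j:=\dist(b_j,\R b_1+\dots+\R b_{j-1}),\qquad V_j:=h_1\cdots h_j.
\]
In particular $V_0=V_n=1$.

Suppose that $b_1^*,\dots,b_n^*$ is a basis of the dual lattice $L^*$, with heights $h_j^*$ and partial covolumes $V_j^*$. Let $b_1',\dots,b_n'$ be the dual basis of $L$, listed in reverse order. Inverting the triangular Gram--Schmidt matrix shows that its heights and partial covolumes are
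\begin{equation}\label{eq:dual}
h'_j=1/h^*_{n+1-j},\qquad V'_j=V^*_{n-j}.
\end{equation}

\subsection{Mass transference}

The space $\calH$ is locally compact, and its balls of radius $r\le1$ have volume $\asymp r^d$. Hence the following is a special case of the mass transference principle of Beresnevich and Velani \cite[Theorem~3]{BV}.

\begin{prop}\label{prop:mtp}
Let $0<s<d$ and let $B(y_i,r_i)$ be a sequence of balls in $\calH$ with $r_i\to0$. Suppose that almost every point lies in infinitely many of the balls $B(y_i,r_i^{s/d})$. Then the set of points lying in infinitely many $B(y_i,r_i)$ has Hausdorff dimension at least $s$.
\end{prop}

\section{Covering Estimate}

We put
\[
m:=\Bigl\lfloor\frac{n+1}2\Bigr\rfloor,\qquad m':=n+1-m,\qquad\delta:=\frac1m+\frac1{m'}.
\]
Since $n\ge3$, both $m$ and $m'$ lie in $[2,n-1]$. We have $\delta=\frac4{n+1}$ for odd $n$ and $\delta=\frac{4(n+1)}{n(n+2)}$ for even $n$. In both cases $n\delta<4$.

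\begin{prop}\label{prop:upper}
Let $D=p^l$ be sufficiently large. For all $x,x_0\in\Omega$ we have
\[
\rho_D(x,x_0)\ll D^{-\frac1{n(1+\delta)}}.
\]
\end{prop}

The proof requires two lemmas. The first one handles the entries above the diagonal.

\begin{lemma}\label{lm:round}
Let $(b_i')$ and $(b_i)$ be bases of lattices $L$ and $L_0$ of rank $n$, with heights $h_i'$ and $h_i$. Let $a_1,\dots,a_n$ be positive integers. Then there is a homomorphism $\psi\colon L\to L_0$ with the following properties.
\begin{enumerate}
\item In the given bases, $\psi$ is upper triangular with diagonal $a_1,\dots,a_n$.
\item In the associated orthonormal Gram--Schmidt bases, its matrix $M$ is upper triangular and
\[
M_{ii}=\frac{a_ih_i}{h_i'},\qquad|M_{ik}|\le\frac{h_i}{2h_k'}\quad(i<k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let the columns of $T$ and $T'$ be the coordinates of the $b_k$ and the $b_k'$ in their Gram--Schmidt bases. These matrices are upper triangular, with diagonals $(h_i)$ and $(h_i')$. Set $\psi(b_k')=\sum_{i\le k}a_{ik}b_i$ with $a_{ii}=a_i$. Then
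\[
M_{ik}=\sum_{i\le r\le s\le k}T_{ir}\,a_{rs}\,(T'^{-1})_{sk}.
\]
The coefficient of $a_{ik}$ is $h_i/h_k'$, and all other terms have $s-r<k-i$. We choose the integers $a_{ik}$ in order of increasing $k-i$, each time minimizing $|M_{ik}|$.
\end{proof}

The second lemma produces bases whose partial covolumes are prescribed up to powers of $p$. For $t>0$ we write $\|t\|:=\min_{k\in\Z}|\log(tp^{-k})|$.

\begin{lemma}\label{lm:tune}
Let $x$ or $x^{-1}$ lie in $\Omega$. Let $q_1,\dots,q_{n-1}\in\{1,2,4,8,\dots\}$ and $w_1,\dots,w_{n-1}>0$. Then $L_x$ has a basis $b_1,\dots,b_n$ with $h_n\ll1$ and
\begin{equation}\label{eq:tune}
h_j\asymp q_j,\qquad\|V_j/w_j\|\ll\frac1{q_1\cdots q_j}\qquad(1\le j\le n-1).
\end{equation}
For fixed $x$ and $(q_i)$, the vector $b_j$ with $j<n$ depends only on $w_1,\dots,w_j$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis and $E_j:=\Z e_1+\dots+\Z e_j$. By compactness,
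\[
\covol(E_j)\asymp1,\qquad g_j:=\dist(e_{j+1},\R E_j)\asymp1.
\]
At the start of step $j$ we will have a basis $b_1,\dots,b_{j-1},c_j$ of $E_j$ such that \eqref{eq:tune} holds for all indices below $j$. We begin with $c_1:=e_1$.

Let $1\le j\le n-1$ and $U:=\R b_1+\dots+\R b_{j-1}$. The distance from $c_j$ to $U$ is
\begin{equation}\label{eq:f}
f=\frac{\covol(E_j)}{V_{j-1}}\asymp\frac1{q_1\cdots q_{j-1}}.
\end{equation}
We have $\R E_j=U+\R c_j$. Hence there is $\theta\in\R$ such that, for all real $y$,
\[
H(y):=\dist(q_je_{j+1}+yc_j,U)=\sqrt{q_j^2g_j^2+(y+\theta)^2f^2}.
\]
The function $H$ is $f$-Lipschitz and has image $[q_jg_j,\infty)$.

Choose $t\in[q_jg_j,pq_jg_j)$ with $V_{j-1}t\in w_jp^{\Z}$. Let $y$ be an odd integer within distance $1$ of a real solution of $H=t$, and put
\[
b_j:=q_je_{j+1}+yc_j.
\]
Then $h_j=H(y)$ satisfies $h_j\ge q_jg_j$ and $|h_j-t|\le f\ll1$. Thus $h_j\asymp q_j$, and \eqref{eq:f} gives
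\[
\|V_j/w_j\|\le|\log(h_j/t)|\le\frac f{q_jg_j}\ll\frac1{q_1\cdots q_j}.
\]
Since $y$ and $q_j$ are coprime, $b_j$ extends to a basis $b_j,c_{j+1}$ of $\Z e_{j+1}+\Z c_j$. Then $b_1,\dots,b_j,c_{j+1}$ is a basis of $E_{j+1}$, which completes the step.

Finally we put $b_n:=c_n$. Its height is $1/V_{n-1}\ll1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $L:=L_x$, $L_0:=L_{x_0}$ and $N:=D^{1/n}$. Define $\varepsilon$ by $N=\varepsilon^{-1-\delta}$. Our goal is $\rho_D(x,x_0)\ll\varepsilon$. Choose powers of two $Q\asymp\varepsilon^{-1/m}$ and $Q'\asymp\varepsilon^{-1/m'}$, so that $QQ'\asymp N\varepsilon$.

We apply Lemma~\ref{lm:tune} twice. For $L_0$ we take $q_j=Q$ if $j\le m$ and $q_j=1$ otherwise. For $L^*$ we take $q_j^*=Q'$ if $j\le m'$ and $q_j^*=1$ otherwise.

The targets are chosen in two rounds. First set $w_j=1$ for $j<m$ and $w_j^*=1$ for $j<m'$. By the last assertion of the lemma, this determines
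\[
V_1,\dots,V_{m-1}\qquad\text{and}\qquad V_1^*,\dots,V^*_{m'-1}.
\]
Because $m+m'=n+1$, only these numbers occur in the second round:
\[
w_j:=N^jV^*_{n-j}\quad(m\le j<n),\qquad w_j^*:=N^{j-n}V_{n-j}\quad(m'\le j<n).
\]
We obtain a basis $(b_i)$ of $L_0$ and a basis of $L^*$. Let $(b_i')$ be the reversed dual basis of $L$. After changing the sign of $b_n$ if necessary, $(b_i)$ and $(b_i')$ have the same orientation in $\Z^n$.

We claim that
\begin{equation}\label{eq:match}
\|N^jV_j'/V_j\|\ll\varepsilon\qquad(1\le j\le n-1).
\end{equation}
If $j\ge m$, then by \eqref{eq:dual} the left side is $\|V_j/w_j\|\ll Q^{-m}$. If $j<m$, then $n-j\ge m'$ and the left side is $\|V^*_{n-j}/w^*_{n-j}\|\ll Q'^{-m'}$. This proves the claim. The bounds for the heights in Lemma~\ref{lm:tune}, together with \eqref{eq:dual}, also give
\begin{equation}\label{eq:heights}
h_i/h_k'=h_ih^*_{n+1-k}\ll QQ'\ll N\varepsilon\qquad(1\le i,k\le n).
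\end{equation}

By \eqref{eq:match} there are integers $l_j$ with $p^{l_j}=(1+O(\varepsilon))N^jV_j'/V_j$. The same relation holds exactly for $l_0:=0$ and $l_n:=l$. Put $a_i:=p^{l_i-l_{i-1}}$. Then
\[
a_1\cdots a_n=D,\qquad a_i=(1+O(\varepsilon))Nh_i'/h_i.
\]
By \eqref{eq:heights} we have $a_i\gg1/\varepsilon$. For large $D$, each $a_i$ is therefore a power of $p$ exceeding $1$, and so an integer.

Lemma~\ref{lm:round} now provides a map $\psi(v)=v\gamma$ with $\gamma\in\mathrm M_n(\Z)$ and $\det\gamma=D$. By \eqref{eq:heights} its matrix in orthonormal bases is $N(\I+O(\varepsilon))$. All eigenvalues of $N^{-2}x^{-1}\gamma x_0\gamma^\top$ are thus $1+O(\varepsilon)$, which gives $\rho_D(x,x_0)\ll\varepsilon$.
\end{proof}

\section{Holes}

For a positive definite symmetric matrix $A$ with integer entries we write
\[
\alpha_A:=(\det A)^{1/n}\ge1,\qquad z_A:=\alpha_AA^{-1}\in\calH.
\]
The points $z_A$ are dense in $\calH$. We show that there is a hole next to each of them.

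\begin{prop}\label{prop:hole}
Let $D\ge1$ be an integer, let $A$ be as above, and let $0<r\le\frac12D^{-1/n}\alpha_A^{-1/2}$. Then there is $y\in B(z_A,r)$ such that
\[
\rho_D(x,\I)\ge r/20\qquad\text{for all }x\in B(y,r/20).
\]
\end{prop}

\begin{proof}
Write $F:=F_{z_A}$. For $u=D^{-2/n}\gamma\gamma^\top\in T_D(\I)$ we have
\[
F(u)+n=\frac{\tr(A\gamma\gamma^\top)}{\alpha_AD^{2/n}}\in\frac1{\alpha_AD^{2/n}}\Z.
\]
Distinct values of $F$ on $T_D(\I)$ therefore differ by at least $4r^2$. On the other hand, \eqref{eq:convex} gives $0\le F\le r^2$ on $B(z_A,r)$. So $F$ is constant on $S:=T_D(\I)\cap B(z_A,r)$.

It suffices to find $y\in B(z_A,r)$ at distance at least $r/10$ from $T_D(\I)$. If $S$ is empty, take $y=z_A$. Otherwise write the constant value as $s^2$ with $s\ge0$. By \eqref{eq:convex},
\[
s\le\dist(u,z_A)\le\sqrt3\,s\qquad(u\in S).
\]
If $s\ge r/10$, we again take $y=z_A$. If $s<r/10$, then $S\subset B(z_A,r/5)$, and any point $y$ at distance $r/2$ from $z_A$ will do.
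\end{proof}

We also need to know that the points $z_A$ come close to every point of $\calH$. Let $\mathcal A$ be the set of those $A$ whose entries are at most $\alpha_A^2$ in absolute value. Only finitely many $A\in\mathcal A$ have $\alpha_A$ below a given bound.

\begin{lemma}\label{lm:dirichlet}
For every $x\in\calH$ there are infinitely many $A\in\mathcal A$ with
\[
\dist(x,z_A)\ll_x\alpha_A^{-1-1/d}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the multiple of $x^{-1}$ with $Y_{11}=1$. Apply Dirichlet's theorem to its other $d$ entries on and above the diagonal. We obtain arbitrarily large integers $q$ and integral symmetric matrices $A$ such that all entries of $A/q-Y$ are at most $q^{-1-1/d}$ in absolute value.

For large $q$ the matrix $A$ is positive definite, satisfies $\alpha_A\asymp_xq$, and lies in $\mathcal A$. The map $A\mapsto z_A$ is smooth on real positive definite matrices, is invariant under scaling, and sends $Y$ to $x$. The bound follows.
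\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{th:cover}]
The upper bound follows from Proposition~\ref{prop:upper}, since $n(1+\delta)<n+4$. For the lower bound, apply Proposition~\ref{prop:hole} with $A=\I$ and $r=\frac12D^{-1/n}$. The resulting point $y$ lies in $\Omega$ once $D$ is large.
\end{proof}

From now on $N$ denotes a power of $p$. The points $\gamma x_0\gamma^\top$, with $\gamma\in\SL_n(\Z[1/p])$ of denominator at most $N$, are exactly the elements of $T_{N^n}(x_0)$. This gives the following criterion.

\begin{lemma}\label{lm:criterion}
Let $\beta,c>0$. If $\rho_{N^n}(x,\I)\ge cN^{-1/\beta}$ for arbitrarily large $N$, then $\kappa(x,\I)\ge\frac{2n}{n+2}\beta$.
\end{lemma}

\begin{proof}
Otherwise $\kappa(x,\I)<\frac{2n}{n+2}\beta'$ for some $0<\beta'<\beta$. Taking $\varepsilon=N^{-1/\beta'}$ in the definition of $\kappa$ gives $\rho_{N^n}(x,\I)\le N^{-1/\beta'}$ for all large $N$. This contradicts the hypothesis.
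\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exponent}]
(1) Choose $\Omega$ to contain $x$ and $x_0$. Theorem~\ref{th:cover} gives $\rho_{N^n}(x,x_0)\le\varepsilon$ for some $N\ll\varepsilon^{-(n+4)/n}$. Hence
\[
\kappa(x,x_0)\le\frac{2n}{n+2}\cdot\frac{n+4}n=2+\frac4{n+2}.
\]

(2) Let $B_{A,N}$ be the ball $B(y,r/20)$ given by Proposition~\ref{prop:hole} for $D=N^n$ and $r=\frac12N^{-1}\alpha_A^{-1/2}$. For $k\ge1$ let $U_k$ be the union of the $B_{A,N}$ over all $A$ and all $N\ge\max(k,\alpha_A^k)$. As $N\to\infty$, the centre of $B_{A,N}$ tends to $z_A$. Thus $U_k$ is open and dense, and by Baire's theorem $\bigcap_kU_k$ is a dense $G_\delta$ set.

Let $x$ lie in this intersection. For each $k$ there is $N\ge k$ with
\[
\rho_{N^n}(x,\I)\ge\tfrac1{40}N^{-1-\frac1{2k}}.
\]
So Lemma~\ref{lm:criterion} applies with every $\beta<1$, and $\kappa(x,\I)\ge\frac{2n}{n+2}=2-\frac4{n+2}$.

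(3) Put $\beta:=\frac{n+2}{2n}\zeta<1$ and $\tau:=1/(2-2\beta)$. Then $\beta\tau=\tau-\frac12$. Since $\zeta\ge1$, we also have $\tau\ge\frac n{n-2}>1+\frac1d$.

For $A\in\mathcal A$ let $r_A:=\frac12\alpha_A^{-\tau}$, and let $N_A$ be the largest power of $p$ not exceeding $\alpha_A^{\beta\tau}$. Then
\[
r_A\le\tfrac12N_A^{-1}\alpha_A^{-1/2},\qquad r_A\asymp N_A^{-1/\beta}.
\]
Let $y_A$ be the point given by Proposition~\ref{prop:hole} for $D=N_A^n$ and $r=r_A$. By Lemma~\ref{lm:criterion}, any $x$ that lies in infinitely many of the balls $B(y_A,r_A/20)$ has $\kappa(x,\I)\ge\zeta$.

Now fix $0<s<(d+1)/\tau$, so that $s<d$. By Lemma~\ref{lm:dirichlet}, every $x\in\calH$ satisfies
\[
\dist(x,y_A)\le\dist(x,z_A)+r_A\ll_x\alpha_A^{-1-1/d}
\]
for infinitely many $A\in\mathcal A$. Since $\tau s/d<1+1/d$, this distance is less than $(r_A/20)^{s/d}$ once $\alpha_A$ is large. Proposition~\ref{prop:mtp} therefore applies to the balls $B(y_A,r_A/20)$. Letting $s$ increase to $(d+1)/\tau$, we obtain
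\begin{align*}
\dim_{\mathrm H}\{x\colon\kappa(x,\I)\ge\zeta\}&\ge\frac{d+1}\tau=n(n+1)(1-\beta)\\
&=\tfrac12(n+1)\bigl(2n-(n+2)\zeta\bigr).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} E.~Assing and S.~Jana, \emph{On the spectral aspect density hypothesis and application}, arXiv preprint, 2025.

\bibitem{Babai} L.~Babai, \emph{On Lov\'asz' lattice reduction and the nearest lattice point problem}, Combinatorica 6 (1986), 1--13.

\bibitem{BV} V.~Beresnevich and S.~Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. (2) 164 (2006), 971--992.

\bibitem{COU} L.~Clozel, H.~Oh and E.~Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. 144 (2001), 327--351.

\bibitem{GGN13} A.~Ghosh, A.~Gorodnik and A.~Nevo, \emph{Diophantine approximation and automorphic spectrum}, Int. Math. Res. Not. IMRN (2013), no.~21, 5002--5058.

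\bibitem{GGN18} A.~Ghosh, A.~Gorodnik and A.~Nevo, \emph{Best possible rates of distribution of dense lattice orbits in homogeneous spaces}, J. Reine Angew. Math. 745 (2018), 155--188.

\bibitem{JK} S.~Jana and A.~Kamber, \emph{Optimal Diophantine exponents for $\SL(n)$}, Adv. Math. 443 (2024), Paper No.~109613.

\bibitem{KV} A.~Kamber and P.~P. Varj\'u, \emph{Lifting all elements in $\SL_n(\Z/q\Z)$}, arXiv preprint, 2023.

\bibitem{Sardari} N.~T. Sardari, \emph{Optimal strong approximation for quadratic forms}, Duke Math. J. 168 (2019), 1887--1927.

\bibitem{Sarnak} P.~Sarnak, \emph{Letter to S.~Aaronson and A.~Pollington on the Solovay--Kitaev theorem and golden gates}, 2015.

\end{thebibliography}

\end{document}
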